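# Counting partial Steiner systems and $d$-partitions with large blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $d\ge2$. We show that there are $\exp\big((c_d+o(1))\,n^d/t^{d-1}\big)$ partial Steiner systems with parameters $(n,d,t)$, for every block size $t$ between a power of $\ln n$ and a constant multiple of $\sqrt n$. The constant $c_d$ is explicit, and has a different form when $d=2$. The same formula counts the $d$-partitions whose nontrivial members have at least $t$ points. The proof combines containers with a maximum-entropy argument.

## 1. Introduction

### 1.1 Steiner systems, partitions, and paving matroids

Let $2\le d<t<n$. A *partial Steiner system* with parameters $(n,d,t)$ is a family of $t$-subsets of $[n]$, called blocks, any two of which share fewer than $d$ points. A *$d$-partition* of $[n]$ is a family of at least two sets, each of size at least $d$, that covers every $d$-set exactly once. The $d$-partitions are the families of hyperplanes of the paving matroids of rank $d+1$.

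We write $S(n,d,t)$ for the number of partial Steiner systems, and $P(n,d,t)$ for the number of $d$-partitions in which every member has size $d$ or size at least $t$. Adding the uncovered $d$-sets to a partial Steiner system gives such a $d$-partition, so $S(n,d,t)\le P(n,d,t)$. Throughout,
$$Q=\binom td,\qquad N=\binom{n-d}{t-d},\qquad \Lambda=\frac{n^d}{t^{d-1}}.$$

### 1.2 Asymptotic enumeration

The enumeration of matroids of fixed rank by van der Hofstad, Pendavingh and van der Pol rests on the following estimate. In their notation $S(n,d,t)=s_{t-d-1}(n,d+1)$.

**Theorem 1.1** ([4, Theorem 1.3]). *For fixed $d$ and $t$,*
$$\ln S(n,d,t)\le Q^{-1}\binom nd\big(\ln N+1-Q+o(1)\big)\qquad\text{as }n\to\infty.$$

This matches Keevash's count of Steiner systems [5]. Kwan, Sah and Sawhney [7] counted all $2$-partitions to the same precision, and Lee [8] found the next term in the count of matroids of fixed rank at least four. A theorem of Bennett and Frieze [3, Theorem 4] gives equality in Theorem 1.1 as long as $t^d=o(\ln n)$. For $d=2$ and a prescribed number of blocks of growing size, see McKay and Tian [9] and Acan and Kahn [1].

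The bound in Theorem 1.1 becomes negative once $t^{d-1}$ is much larger than $\ln n$. We find the formula that takes its place for large blocks. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$, and define
$$c_2=\max_{0\le\theta\le1/2}\theta\big(h(2\theta)+2\theta\ln2\big),\qquad c_d=\max_{0\le\theta\le1}\theta^{d-1}h(\theta)\quad(d\ge3).$$
Let $\theta_d$ be a maximiser; it lies in the interior of the interval. Numerically, $c_2\approx0.4305$ with $\theta_2\approx0.43$, and $c_3\approx0.3208$ with $\theta_3\approx0.79$. Put
$$t_0=(\ln n)^2\ln\ln n\quad(d=2),\qquad t_0=(\ln n)^{d/(d-1)}\quad(d\ge3).$$

**Theorem 1.2.** *Fix $d\ge2$. If $t/t_0\to\infty$ and $t\le\theta_d\sqrt n$, then*
$$\ln S(n,d,t)=(c_d+o(1))\frac{n^d}{t^{d-1}}\quad\text{and}\quad \ln P(n,d,t)=(c_d+o(1))\frac{n^d}{t^{d-1}}\qquad\text{as }n\to\infty.$$

For $d\ge3$, the lower bound takes a nearly complete system with blocks of size about $t/\theta_d$ and shrinks each block to size $t$. For $d=2$ this gives only $\max\theta h(\theta)\approx0.4276$, and it is better to cut *two* disjoint blocks out of each large one. So rank 3 is exceptional here, as it is in [4, 7]. The second construction is a one-sided version of the blow-up of Morris and Saxton [10].

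The main work is the upper bound. We count incidence graphs, which contain no $K_{2,d}$, starting from the method of Kleitman and Winston [6]. The closest sharp results are those of Yang [13, 14], who showed that there are $2^{(1+o(1))\mathrm{ex}(n,K_{2,d})}$ such graphs on $n$ vertices. Our graphs can be very unbalanced and have a degree constraint on one side, and we do not use Yang's results.

We complement Theorem 1.2 with a bound for smaller blocks. Write $\ln_+x=\max\{\ln x,0\}$.

**Theorem 1.3.** *Fix $d\ge2$. If $d<t\le n^{o(1)}$, then*
$$\ln S(n,d,t)\ge(1-o(1))\,Q^{-1}\binom nd\int_0^1\ln_+\!\big(Nu^{Q-1}\big)\,du .$$
*In particular:*

1. *if $t^{d-1}=o(\ln n)$, then $\ln S(n,d,t)=(1+o(1))\,Q^{-1}\binom nd\ln N$;*
2. *if $t^{d-1}=o(\ln^2n)$, then $\ln S(n,d,t)/\Lambda\to\infty$.*

Thus Theorem 1.2 needs a polylogarithmic lower limit on $t$, and for $d=2$ our limit is optimal up to the factor $\ln\ln n$. The upper limit is optimal up to a constant factor; see Section 6.

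### 1.3 The remainder of the paper

Section 2 states two container lemmas. In Section 3 we prove Theorem 1.2 subject to three lemmas, which are proved in Section 4. Section 5 contains the proof of Theorem 1.3, and Section 6 describes the block sizes that remain open.

## 2. Preliminaries

Implicit constants may depend on $d$ and on any parameter fixed before $n$. We use the bound $\sum_{i\le\alpha v}\binom vi\le e^{h(\alpha)v}$ for $\alpha\le1/2$. A family *covers* a set if one of its members contains that set.

**Lemma 2.1** (Kleitman and Winston [6]). *Let $G$ be a graph on at most $m$ vertices, let $R\ge2$ and $\beta>0$, and put $q=\lceil\beta^{-1}\ln m\rceil$. Suppose that every vertex set $Y$ with $|Y|\ge R$ induces average degree at least $\beta|Y|$. Then the independent sets of $G$ are covered by at most $(m+1)^q$ sets of size at most $R+q$.*

*Proof.* Given an independent set, start with $Y=V(G)$. While $|Y|\ge R$, remove from $Y$ the first vertex of maximum degree in $G[Y]$. If that vertex is in the independent set, record it and remove its neighbours too. Each record shrinks $Y$ by a factor at most $e^{-\beta}$, so there are at most $q$ records. They determine the final $Y$, and together with it they contain the independent set. ∎

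Let $\Delta_\ell(\mathcal H)$ be the largest number of edges of a hypergraph $\mathcal H$ that contain $\ell$ given vertices.

**Lemma 2.2** (Balogh, Morris and Samotij [2, Proposition 3.1]; see also [12]). *For all $u\in\mathbb N$ and $c>0$ there is $\xi\in(0,1)$ with the following property. Let $0<p<1$, and let $\mathcal H$ be a $u$-uniform hypergraph with $v$ vertices and $e(\mathcal H)>0$ edges, such that $\Delta_\ell(\mathcal H)\le c\,p^{\ell-1}e(\mathcal H)/v$ for $1\le\ell\le u$. Then the independent sets of $\mathcal H$ are covered by at most $\sum_{i\le upv}\binom vi$ sets of size at most $(1-\xi+up)v$.*

## 3. Large blocks

In this section and the next, $t/t_0\to\infty$ and $t\le\theta_d\sqrt n$. Put $M=n^d/t^d$. Both $M$ and $n\ln n$ are $o(\Lambda)$.

### 3.1 Lower bound

Let $k_0=\lfloor t/\theta_d\rfloor\le\sqrt n$, let $q$ be the largest prime not exceeding $n/k_0$, and let $k=\min\{k_0,q\}$. By the prime number theorem, $q\sim n/k$ and $k\sim t/\theta_d$.

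Choose $X\subseteq\mathbb F_q$ of size $k$, and regard $X\times\mathbb F_q$ as a subset of $[n]$. The graphs over $X$ of the polynomials of degree less than $d$ are $q^d$ sets of size $k$, which we call *cells*. Any two cells share fewer than $d$ points.

For $d\ge3$, choose one $t$-subset of each cell. Different choices give different partial Steiner systems, so
$$\ln S(n,d,t)\ge q^d\ln\binom kt\sim\frac{n^d}{k^{d-1}}\,h(\theta_d)\sim c_d\Lambda .$$
For $d=2$, choose two disjoint $t$-subsets of each cell. This gives
$$\ln S(n,2,t)\ge q^2\ln\left(\frac12\binom k{2t}\binom{2t}t\right)\sim\frac{n^2}{k}\big(h(2\theta_2)+2\theta_2\ln2\big)\sim c_2\Lambda .$$

### 3.2 Upper bound

A $d$-partition counted by $P(n,d,t)$ is determined by its members $A_1,\dots,A_m$ of size at least $t$. Call $A\subseteq[m]\times[n]$ *admissible* if its rows $A_i=\{v:(i,v)\in A\}$ have size at least $t$ and pairwise share fewer than $d$ points. Elements of $[m]\times[n]$ are called *entries*.

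For admissible $A$ we have $\sum_i\binom{|A_i|}d\le\binom nd$, so $\sum_i|A_i|^d\le2n^d$ for large $n$. Hence $m\le2M$, and Hölder's inequality gives
$$\sum_{i\in I}|A_i|\le2\left(\frac{|I|}{2M}\right)^{1-1/d}\Lambda\le\sqrt{2|I|/M}\;\Lambda\qquad\text{for all }I\subseteq[m].\tag{1}$$
In particular $|A|\le2\Lambda$. Fix $m$ with $1\le m\le2M$. The first lemma gives the correct order of magnitude.

**Lemma 3.1.** *There is a constant $K=K(d)\ge1$ such that the admissible sets are covered by $e^{o(\Lambda)}$ sets of at most $K\Lambda$ entries.*

To obtain the constant, we must remember that some rows compete for the same points, as the two blocks in a cell do when $d=2$. An *$(\varepsilon,L)$-template* consists of

- a set $I\subseteq[m]$ and sets $C_i\subseteq[n]$ with $|C_i|\le Lt$, for $i\in I$;
- for each point $v$, a partition of the entries $\{(i,v):v\in C_i\}$ into *groups*;
- a set $\mathcal E$ of at most $\varepsilon n^d$ pairs $(i,T)$, where $T$ is a $d$-set.

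These are subject to one condition:

$(\ast)$ For every $d$-set $T$ and every $v\in T$, the entries $(i,v)$ with $T\subseteq C_i$ and $(i,T)\notin\mathcal E$ all lie in one group.

A *selection* from the template is a set of its entries that has at most one entry in each group, and more than $(1-\varepsilon)t$ entries in each row $i\in I$.

**Lemma 3.2.** *For every $\varepsilon\in(0,1)$ there is an $L$ such that the following holds for large $n$. Let $\mathcal C$ be a set of at most $K\Lambda$ entries. There is a list of at most $e^{\varepsilon\Lambda}$ pairs $(\mathcal T,A^\circ)$, with $\mathcal T$ an $(\varepsilon,L)$-template and $A^\circ\subseteq\mathcal C$, such that every admissible $A\subseteq\mathcal C$ is the union of $A^\circ$ and a selection from $\mathcal T$, for some pair on the list.*

**Lemma 3.3.** *For fixed $\varepsilon$ and $L$, an $(\varepsilon,L)$-template has at most $\exp\big((1-\varepsilon)^{1-d}(c_d+d!\,\varepsilon+o(1))\Lambda\big)$ selections.*

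*Proof of Theorem 1.2.* Multiply the bounds of the three lemmas and sum over $m\le2M$. This gives
$$\ln P(n,d,t)\le\big(\varepsilon+(1-\varepsilon)^{1-d}(c_d+d!\,\varepsilon)+o(1)\big)\Lambda$$
for every fixed $\varepsilon>0$. The theorem follows from this, Section 3.1 and the inequality $S\le P$. ∎

## 4. Large blocks: details

### 4.1 Containers

*Proof of Lemma 3.1.* Let $\varepsilon=\max\{(t_0/t)^{1/2},1/\ln n\}$, so that $\varepsilon\to0$ and $\varepsilon t/t_0\to\infty$. Put $x_j=2^j\varepsilon/\ln n$ for $0\le j\le J$, where $J=\lfloor\log_2\ln n\rfloor$. Then $\varepsilon/2<x_J\le\varepsilon$ and
$$(x_0t)^{d-1}/\ln n\to\infty.\tag{2}$$

Let $A$ be admissible. Give the points independent uniform labels in $[0,1]$, and let $W_j$ be the set of points with label at most $x_j$. The *level* of $v\notin W_0$ is the largest $j$ with $v\notin W_j$. Row $i$ is *$j$-rich* if $|A_i\cap W_j|\ge w_j:=\lceil x_jt/2\rceil$. An entry $(i,v)\in A$ is *stray* if $v\in W_0$, or if $v$ has level $j$ and row $i$ is not $j$-rich.

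By Chernoff's bound and (2), each entry of $A$ is stray with probability at most $x_0+e^{-x_0t/10}\le2x_0$. We can therefore fix labels for which there are at most $8x_0\Lambda$ stray entries and $|W_j|\le2x_jn$ for all $j$. There are then at most $4x_jn/\varepsilon$ points of level $j$.

Record the sets $W_j$ and the stray entries. There are $e^{O(n\ln n+\varepsilon\Lambda)}$ possibilities, and the record determines $A$ on $W_0$.

Suppose that $A$ is known on $W_j$. Let $G_j$ be the graph on the $j$-rich rows in which two rows are adjacent if they share $d-1$ points of $W_j$. If $v$ has level $j$, the $j$-rich rows containing $v$ form an independent set of $G_j$.

Put $a=\binom{w_j}{d-1}$ and $b=\binom{|W_j|}{d-1}$. Then $2b/a\le R:=K'(n/t)^{d-1}$, for a constant $K'=K'(d)$. Let $Y$ be a set of at least $R$ vertices of $G_j$. For each $i\in Y$ choose a $w_j$-subset of $A_i\cap W_j$, and let $y_U$ count the chosen subsets that contain the $(d-1)$-set $U$. Two rows share at most one such $U$. By Cauchy–Schwarz, the number of ordered adjacent pairs in $Y$ is at least
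$$\sum_Uy_U(y_U-1)\ge\frac{|Y|^2a^2}b-|Y|a\ge\frac aR\,|Y|^2 .$$
So Lemma 2.1 applies with $\beta=a/R$, and $q\le R$ by (2).

For each point $v$ of level $j$, record a set of at most $2R$ rows, supplied by Lemma 2.1, that covers the $j$-rich rows containing $v$. If $j<J$, also record which of these rows do contain $v$. This determines $A$ on $W_{j+1}$, and we continue.

The records of the second kind have at most $2^{2R|W_J|}=e^{O(\varepsilon\Lambda)}$ possibilities. Since $nR=O(\Lambda)$, the logarithm of the number of possibilities for the first kind is
$$O\left(n\ln n+\sum_{j=0}^J\frac{x_jn}{\varepsilon}\cdot\frac{R\ln^2n}{(x_jt)^{d-1}}\right)=O\left(n\ln n+\Big(\frac{t_0}{\varepsilon t}\Big)^{d-1}\Lambda\right)=o(\Lambda).$$
Here we used that $\sum_jx_j^{2-d}$ is $O(\ln\ln n)$ for $d=2$ and $O(x_0^{2-d})$ for $d\ge3$. The stray entries and the recorded sets of rows together cover $A$, and they consist of at most $2Rn+o(\Lambda)$ entries. ∎

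### 4.2 Templates

*Proof of Lemma 3.2.* Let $\delta>0$ be small in terms of $\varepsilon$ and $K$. Put $L=2K/\delta^2$ and $c=KL^{d-1}/\delta$, and let $\xi$ be given by Lemma 2.2 for $u=2d$ and this $c$. Put $\ell_0=\lceil(2/\xi)\ln c\rceil+1$. Choose $p>0$ with $2dp\le\xi/2$ and $\ell_0K\,h(2dp)\le\delta$. Finally, put
$$\gamma=p^{2d},\qquad D=\lceil2LK/(\gamma\delta)\rceil,\qquad r=\lceil K/\delta\rceil .$$

We shrink $\mathcal C$ in four steps, writing $C_i$ for its current $i$th row. Ties are broken by a fixed rule, so only Step 3 depends on $A$.

**Step 1: long rows.** Empty every row with $|C_i|>Lt$. There are at most $KM/L$ such rows, so by (1) at most $\delta\Lambda$ entries of $A$ are lost.

**Step 2: large overlaps.** Join two rows if their current sets share at least $\gamma t$ points. While some row $i$ has $D$ neighbours, choose $D$ of them and delete the set $Z$ of entries $(j,v)$ with $j$ chosen and $v\in C_i\cap C_j$.

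We have $|Z|\ge D\gamma t$. The sets $A_j\cap C_i$ pairwise share fewer than $d$ points, so $|A\cap Z|\le|C_i|+dD^2\le2Lt$. The deleted sets are disjoint, and so at most $2LK\Lambda/(D\gamma)\le\delta\Lambda$ entries of $A$ are lost in total.

Let $\Gamma$ be the graph on the rows at the end of this step. It has maximum degree less than $D$, and we keep it fixed from now on. Rows that are non-adjacent in $\Gamma$ will always share fewer than $\gamma t$ points.

**Step 3: small overlaps.** For each $d$-set $T$, take a maximal collection of disjoint pairs $\{i,j\}$ such that $T\subseteq C_i\cap C_j$ and $ij\notin\Gamma$. Let $\mathcal H$ be the $2d$-uniform hypergraph on $\mathcal C$ whose edges are the resulting sets $\{i,j\}\times T$. The set $A\cap\mathcal C$ is independent in $\mathcal H$.

Each pair $(i,T)$ occurs in at most one edge. Hence $\Delta_1(\mathcal H)\le(Lt)^{d-1}$, and two entries in the same row lie in at most $(Lt)^{d-2}$ edges. Two entries in different rows lie in at most $(\gamma t)^{d-1}$ edges. For large $n$ it follows that $\Delta_\ell(\mathcal H)\le\gamma t^{d-1}$ for all $\ell\ge2$.

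Suppose that $e(\mathcal H)\ge\delta n^d$. Then $e(\mathcal H)/|\mathcal C|\ge\delta t^{d-1}/K$, so the hypotheses of Lemma 2.2 hold. We replace $\mathcal C$ by one of at most $e^{h(2dp)K\Lambda}$ subsets of size at most $(1-\xi/2)|\mathcal C|$, losing no entry of $A$. We then rebuild $\mathcal H$ and repeat.

As long as $e(\mathcal H)\ge\delta n^d$ we have $|\mathcal C|\ge e(\mathcal H)/\Delta_1(\mathcal H)\ge K\Lambda/c$. So there are at most $\ell_0$ rounds, and at most $e^{\delta\Lambda}$ outcomes.

Let $\mathcal E$ consist of the pairs $(i,T)$ that occur in edges of the final hypergraph. Then $|\mathcal E|\le2\delta n^d\le\varepsilon n^d$. By maximality, for each $T$,
$$\text{the rows $i$ with $T\subseteq C_i$ and $(i,T)\notin\mathcal E$ are pairwise adjacent in }\Gamma.\tag{3}$$

**Step 4: groups.** For each point $v$, consider the subgraph of $\Gamma$ induced by $\{i:v\in C_i\}$. While it has a connected set of $r$ rows, delete the corresponding $r$ entries $(i,v)$. The components that remain define the groups at $v$. By (3), condition $(\ast)$ holds.

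Call $(i,v)\in A$ *shared* if $v\in A_j$ for some $j\ne i$ within distance $r$ of $i$ in $\Gamma$. Each row has at most $dD^{r+1}$ shared entries, so there are $O(M)=o(\Lambda)$ in all. Each deleted set, and each group, contains at most one entry of $A$ that is not shared. In particular, at most $K\Lambda/r\le\delta\Lambda$ unshared entries are lost in this step.

Let $A'$ consist of the unshared entries of $A$ that survive all four steps. Then $|A\setminus A'|\le4\delta\Lambda$. Let $I$ be the set of rows in which $A'$ has more than $(1-\varepsilon)t$ entries. Every other row has lost at least $\varepsilon t$ entries, so there are at most $4\delta M/\varepsilon$ other rows.

Restricting to the rows in $I$ gives an $(\varepsilon,L)$-template, and $A'\cap(I\times[n])$ is a selection from it. By (1), the rest $A^\circ$ of $A$ has at most $\delta'\Lambda$ entries, where $\delta'=4\delta+\sqrt{8\delta/\varepsilon}$. It lies in the original set $\mathcal C$. The number of pairs $(\mathcal T,A^\circ)$ is therefore at most
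$$e^{\delta\Lambda}\cdot2^m\cdot e^{h(\delta')K\Lambda},$$
which is at most $e^{\varepsilon\Lambda}$ if $\delta$ is small enough. ∎

### 4.3 Selections

The constant $c_d$ comes from the following inequality.

**Lemma 4.1.** *For $1\le s\le d$, let $0<a^s_1\le\dots\le a^s_b$ have sum less than $1$, and put $\pi_i^s=1-\sum_{j<i}a^s_j$. Then*
$$\sum_{i=1}^b\frac1d\sum_{s=1}^d\pi^s_i\,h\!\left(\frac{a^s_i}{\pi^s_i}\right)\prod_{s'\ne s}a^{s'}_i\le c_d .$$

*Proof.* Put $x_i^s=a_i^s/\pi_i^s$, so that $\pi_i^s=\prod_{j<i}(1-x_j^s)$. The $i$th summand equals
$$\prod_s\pi_i^s\cdot\prod_sx_i^s\cdot\frac1d\sum_s\frac{h(x_i^s)}{x_i^s}.$$
Let $x_i$ be the geometric mean of $x_i^1,\dots,x_i^d$. As functions of $\ln x$, both $\ln(1-x)$ and $h(x)/x$ are concave; the latter has derivative $\ln(1-x)/x$. By Jensen's inequality, the sum in the lemma is at most $V_1$, where
$$V_{b+1}=0,\qquad V_i=x_i^{d-1}h(x_i)+(1-x_i)^dV_{i+1}.$$

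The inequality $a_i^s\le a_{i+1}^s$ says that $1/x_i^s\ge1+1/x_{i+1}^s$. Since $\ln(1+1/x)$ is convex in $\ln x$, we obtain
$$1/x_i\ge1+1/x_{i+1}.\tag{4}$$
In particular $x_i\le1/2$ for $i\le b-1$, and $x_i\le1/3$ for $i\le b-2$.

We prove $V_i\le c_d$ by downward induction. The bound passes from $V_{i+1}$ to $V_i$ whenever $x=x_i$ satisfies
$$x^{d-1}h(x)\le c_d\big(1-(1-x)^d\big).\tag{5}$$

Let $d\ge3$. Then $V_b\le c_d$ by definition. For $x\le1/2$, the left side of (5) is at most $2^{2-d}x\ln2$. The right side is at least $\frac32c_dx$, and $c_d\ge(3/4)^{d-1}h(3/4)>0.56\,(3/4)^{d-1}$. So (5) holds, because $2\ln2<0.84\,(3/2)^{d-1}$.

Let $d=2$. Taking $\theta=3/7$ shows that $c_2>0.43$. For all $y\in[0,1]$ we have $h(y)+y\ln\frac73\le\ln\frac{10}3$, so the AM–GM inequality gives
$$y\,h(y)\le\frac{\ln^2(10/3)}{4\ln(7/3)}<0.428 .$$
Thus $V_b\le c_2$. For $x\le1/3$ we have $h(x)<0.64<c_2(2-x)$, which gives (5).

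It remains to bound $V_{b-1}$ when $x=x_{b-1}$ lies in $(1/3,1/2]$. Put
$$z=(1-x)x_b,\qquad\eta_1=h(x),\qquad\eta_2=(1-x)h(x_b).$$
Then $V_{b-1}=x\eta_1+z\eta_2$. By (4) we have $z\ge x$, while $\eta_1\ge h(1/3)>\frac23\ln2\ge\eta_2$. Hence $V_{b-1}\le\theta(\eta_1+\eta_2)$, where $\theta=(x+z)/2$.

Now $\eta_1+\eta_2$ is the entropy of the distribution $(x,z,1-2\theta)$. This is at most the entropy of $(\theta,\theta,1-2\theta)$, which is $h(2\theta)+2\theta\ln2$. So $V_{b-1}\le c_2$. ∎

*Proof of Lemma 3.3.* We may assume that $I\ne\emptyset$ and that a selection exists. Put $\kappa=(1-\varepsilon)t$. For $y\in[0,\infty)^I$, define
$$\Phi(y)=\sum_G\ln Z_G-\kappa\sum_{i\in I}y_i,\qquad Z_G=1+\sum_{(i,v)\in G}e^{y_i},$$
where $G$ runs over the groups. Expand the product $e^{\Phi(y)}$. A selection with row sizes $k_i>\kappa$ contributes $\exp\sum_i(k_i-\kappa)y_i\ge1$. So there are at most $e^{\Phi(y)}$ selections, and $\Phi(y)\to\infty$ as $|y|\to\infty$. Fix a minimiser $y$.

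Put $a_{iv}=e^{y_i}/Z_G$ if $(i,v)$ lies in the group $G$, and $a_{iv}=0$ if $v\notin C_i$. Let $\sigma_i=\sum_va_{iv}$. Since $\partial\Phi/\partial y_i=\sigma_i-\kappa$, minimality gives
$$\sigma_i\ge\kappa\qquad\text{and}\qquad(\sigma_i-\kappa)y_i=0 .$$
Let $H_G$ be the entropy of the distribution that picks $(i,v)\in G$ with probability $a_{iv}$, and picks nothing with probability $1/Z_G$. Then $H_G=\ln Z_G-\sum_{(i,v)\in G}a_{iv}y_i$, and so $\Phi(y)=\sum_GH_G$.

Order the rows so that $y_i$ is nondecreasing. In this single order, $a_{iv}$ is nondecreasing within every group. For $(i,v)\in G$, put $\eta_{iv}=\pi\,h(a_{iv}/\pi)$, where $1-\pi$ is the sum of $a_{jv}$ over the earlier entries $(j,v)$ of $G$. Put $\eta_{iv}=0$ if $v\notin C_i$. By the chain rule, $\Phi(y)=\sum_{i,v}\eta_{iv}$. Therefore
$$\kappa^{d-1}\Phi(y)\le\sum_i\sigma_i^{d-1}\sum_v\eta_{iv}=\sum_{(v_1,\dots,v_d)\in[n]^d}\ \sum_{i\in I}\ \frac1d\sum_{s=1}^d\eta_{iv_s}\prod_{s'\ne s}a_{iv_{s'}} .\tag{6}$$

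The term of (6) indexed by $(v_1,\dots,v_d)$ and $i$ is at most $1$, and it vanishes unless $T=\{v_1,\dots,v_d\}\subseteq C_i$. Tuples with a repeated point contribute at most $md^2(Lt)^{d-1}=o(n^d)$. Terms with $(i,T)\in\mathcal E$ contribute at most $d!\,\varepsilon n^d$.

Now fix a tuple of distinct points, and consider the rows $i$ with $T\subseteq C_i$ and $(i,T)\notin\mathcal E$. By $(\ast)$, their entries at each $v_s$ lie in one group. So the numbers $a_{iv_s}$ are positive, are nondecreasing in $i$, and have sum less than $1$. The function $\pi\mapsto\pi\,h(a/\pi)$ is increasing, so $\eta_{iv_s}$ can only increase if we ignore the other entries of that group. By Lemma 4.1, these rows contribute at most $c_d$.

Summing over all tuples gives $\kappa^{d-1}\Phi(y)\le(c_d+d!\,\varepsilon+o(1))n^d$, as required. ∎

## 5. Small blocks

We use a random greedy process with equalising coin flips, a device familiar from the nibble method that originates with Rödl [11].

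*Proof of Theorem 1.3.* Fix a small $\varepsilon>0$, and put
$$V=\binom nd,\qquad\pi=\frac{1+\varepsilon}V,\qquad p_i=(1-\pi)^i,\qquad D_i=Np_i^{Q-1},\qquad\rho=n^{-\varepsilon/2}.$$
Let $I$ be the first index with $p_I<\varepsilon$ or $D_I<N^\varepsilon$. Then $I=O(V)$.

**The process.** Let $L_0$ consist of all $d$-sets. At step $i<I$, a *clique* is a $t$-set all of whose $d$-subsets lie in $L_i$, and $g(X)$ is the number of cliques containing $X$. A clique is *light* if $g(T)\le(1+\varepsilon)D_i$ for each of its $d$-subsets $T$, and $g(U)\le\rho D_i$ for each of its $(d+1)$-subsets $U$.

Choose at most one light clique, each with probability $1/(VD_i)$. These probabilities sum to at most $(1+\varepsilon)/Q<1$. Remove the $d$-subsets of the chosen clique from $L_i$; this removes each $T\in L_i$ with probability at most $\pi$. Also remove each $T$ by an independent coin flip, biased so that its total probability of removal is exactly $\pi$. The result is $L_{i+1}$. The chosen cliques form a partial Steiner system $\mathbf S$.

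Two given $d$-sets are both removed in a given step with probability at most $\rho/V+3\pi^2\le2\rho\pi$. So a family $F\subseteq L_i$ of at most $2Q$ sets survives the step with probability $(1-\pi)^{|F|}(1+O(Q^2\rho\pi))$. With $\zeta=Q^2\rho=n^{-\varepsilon/2+o(1)}$, it follows that
$$\Pr(F\subseteq L_i)=(1+O(\zeta))\,p_i^{|F|}\qquad\text{whenever }|F|\le2Q.\tag{7}$$

**Most cliques are light.** Fix $i<I$ and omit it from the notation. By (7), the expected number of cliques is $(1+O(\zeta))VpD/Q$.

By convexity, $\binom{d+j}d-1\le(Q-1)j/(t-d)$ for $0\le j\le t-d$. Since $p^{1-Q}\le N^{1-\varepsilon}$ and $N\le n^{t-d}$, this gives
$$p^{\,1-\binom{d+j}d}\le n^{(1-\varepsilon)j}.$$
Two independent uniform $t$-sets containing a given set share $j$ further points with probability at most $(t^2/n)^j$. For a $d$-set $T$, (7) therefore gives $\mathbb Eg(T)=(1+O(\zeta))pD$ and
$$\mathbb Eg(T)^2\le(1+O(\zeta))\,pD^2\sum_{j\ge0}(t^2n^{-\varepsilon})^j=(1+O(\zeta))\,pD^2 .$$
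Hence $\mathbb E\big(g(T)-D\mathbf 1_{T\in L}\big)^2=O(\zeta pD^2)$, and so
$$\mathbb E\big[g(T)\mathbf 1_{g(T)>(1+\varepsilon)D}\big]=O(\zeta)\,\mathbb Eg(T).$$

A $(d+1)$-set $U$ lies in at most $Nt/n$ sets of size $t$. The same calculation gives $\mathbb Eg(U)^2=O(tn^{-\varepsilon}D)\,\mathbb Eg(U)$, and so
$$\mathbb E\big[g(U)\mathbf 1_{g(U)>\rho D}\big]=O(t\rho)\,\mathbb Eg(U).$$

Sum these bounds over $T$ and $U$. The expected number of cliques that are not light is an $O(Q\zeta+t^{d+2}\rho)=o(1)$ fraction of the expected number of cliques. Thus step $i$ chooses a clique with probability $\alpha_i=(1-o(1))p_i/Q$, uniformly in $i$.

**Entropy.** By the chain rule, the sequence of choices has entropy at least $\sum_i\alpha_i\ln(VD_i)$. It is determined by $\mathbf S$ together with the step at which each block was chosen. So its entropy is at most $\ln S(n,d,t)+\sum_i\alpha_i\ln I$. Write $f(u)=\ln_+(Nu^{Q-1})$. Since $I=O(V)$, $D_i\ge N^\varepsilon$ and $p_i=(p_i-p_{i+1})/\pi$, we obtain
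$$\ln S(n,d,t)\ge(1-o(1))\sum_{i<I}\frac{p_i}Q\ln D_i\ge\frac{1-o(1)}{1+\varepsilon}\cdot\frac VQ\int_{p_I}^1f(u)\,du .$$

If $p_I<\varepsilon$, the omitted part of $\int_0^1f$ is at most an $\varepsilon$ fraction, because $f$ is increasing. If $D_I<N^\varepsilon$, it is at most a $2\varepsilon^2$ fraction, because $f$ is also concave on its support. Letting $\varepsilon\to0$ proves the main inequality.

**The two consequences.** We have
$$\int_0^1f=(Q-1)(y-1+e^{-y}),\qquad\text{where }y=\frac{\ln N}{Q-1}=\Theta\!\left(\frac{\ln n}{t^{d-1}}\right).$$
Hence $\ln S(n,d,t)=\Omega\big(\Lambda\min\{\ln n,\ t^{1-d}\ln^2n\}\big)$, which gives (2) of the theorem.

If $t^{d-1}=o(\ln n)$, then $y\to\infty$ and the integral is $(1-o(1))\ln N$. A partial Steiner system has at most $V/Q$ blocks, chosen from $VN/Q$ sets, so $S(n,d,t)\le(eN)^{V/Q}$. This gives (1) of the theorem. ∎

## 6. Final remarks

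Theorem 1.2 fails for $t=\lceil2\sqrt n\rceil$. In that case, inclusion–exclusion shows that each $(d-2)$-set lies in $O(\sqrt n)$ blocks. There are then $O(n^{(d-1)/2})$ blocks in all, and $\ln S(n,d,t)=O(n^{d/2}\ln n)=o(\Lambda)$. We have not determined the asymptotics for $t>\theta_d\sqrt n$, where cells of the optimal size are no longer available.

We also have no matching upper bound for $t$ between the orders $(\ln n)^{1/(d-1)}$ and $t_0$. The two lower bounds cross when $t^{d-1}$ has order $\ln^2n$. For $d=2$ we expect that the larger of them is always correct.

**Conjecture 6.1.** *For $d=2$ and $3\le t=o(\sqrt n)$,*
$$\ln S(n,2,t)\sim\max\left\{c_2\frac{n^2}t,\ \ Q^{-1}\binom n2\int_0^1\ln_+\!\big(Nu^{Q-1}\big)\,du\right\}\qquad\text{as }n\to\infty.$$

Theorems 1.2 and 1.3 prove this when $t=o(\ln n)$ and when $t/(\ln^2n\,\ln\ln n)\to\infty$.
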